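\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\La}{{\textstyle\bigwedge}}

\begin{document}

\title{$q$-Wedge Modules for Arbitrary Representations\\
of Quantized Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every semisimple Lie algebra, all finite-dimensional
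modules whose wedge product can be deformed compatibly with the quantized
enveloping algebra. The module need not be irreducible, and the quadratic
relations are not assumed to come from an $R$-matrix. A deformation exists
exactly when each nontrivial irreducible summand belongs to one of seven
families. In particular no nontrivial module of type $G_2$, $F_4$, $E_7$ or
$E_8$ has one. The same classification holds for symmetric algebras.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $E$ be a finite-dimensional module over a complex semisimple Lie algebra
$\g$. The flip of tensor factors commutes with $\g$, so each exterior power
$\La^kE$ is again a $\g$-module. For the corresponding $U_q(\g)$-module $V$
the flip is no longer an intertwiner, and new relations are needed. Following
Jing, Misra and Okado \cite{JMO}, we ask for a subspace $W\subset V\ot V$ with
three properties.
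\begin{description}
\item[](1) $W$ is a $U_q(\g)$-submodule.
\item[](2) $W$ becomes $S^2E$ at $q=1$.
\item[](3) For every $k$, the quotient
\[
V^k=V^{\ot k}\Big/\sum_{i=1}^{k-1}V^{\ot(i-1)}\ot W\ot V^{\ot(k-i-1)}
\]
is the $U_q(\g)$-module corresponding to $\La^kE$.
\end{description}
The main theorem of \cite{JMO} solves this problem for the vector
representations of types $B_n$, $C_n$ and $D_n$, by fusion in the twisted
quantum affine algebras of type $A$.

Berenstein and Zwicknagl \cite{BZ} later attached to every $V$ one particular
$W$ satisfying (1) and (2), the braided symmetric square. Zwicknagl \cite{Z}
classified the irreducible modules over simple Lie algebras for which this $W$
satisfies (3). If $S^2E$ and $\La^2E$ have no common constituent, there is no
other choice of $W$. This is the situation in the earlier counterexample of
Rossi-Doria \cite{RD} for $\fsl_2$. In general, however, $W$ varies in a
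family of dimension $\dim{\rm Hom}_\g(S^2E,\La^2E)$, and the braided square
can be the wrong member. It is so for the adjoint module of $\fsl_n$ $(n\ge3)$,
which has a solution with different relations; adjoint modules were treated by
Donin \cite{Do}. It is also so for the sum of two copies of the vector
representation of $\fsl_2$.

In this article we solve the problem for all $\g$ and all $E$.
\emph{A subspace $W$ satisfying {\rm(1)--(3)} exists if and only if every
nontrivial irreducible summand of $E$ appears in Table~\ref{tab}.} For any
other $E$, and for every $W$ satisfying (1) and (2), the module $V^3$ is
already too small (Theorem~\ref{main}). Thus a module outside the table cannot
be repaired by changing the relations, by taking several copies, or by adding
other modules.

\begin{table}[ht]
\[
\begin{array}{cll}
 &\mbox{ideal of $\g$ acting faithfully}&\mbox{module}\\ \hline
1&\fsl_n&\CC^n,\ \La^2\CC^n,\ S^2\CC^n\\
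2&\so_n\ (n\ge5)&\CC^n\\
3&\fsp_{2n}&\CC^{2n}\\
4&\so_{10}&\mbox{half-spin module}\\
5&E_6&\mbox{27-dimensional module}\\
6&\fsl_m\oplus\fsl_n,\mbox{ equal root lengths}&\CC^m\ot\CC^n\\
7&\fsl_n\ (n\ge3)&\mbox{adjoint module}
\end{array}
\]
\caption{Irreducible modules with a $q$-wedge product, up to diagram
automorphisms}\label{tab}
\end{table}

The existence half rests on known constructions. The new half is the converse.
We use Drinfeld's Lagrangian subalgebras \cite{D3,Lu} at a vector of $E$
supplied by the Poincar\'e--Hopf theorem. This choice of vector is what allows
arbitrary multiplicities. The argument does not use the classification in
\cite{Z}.

As a complement we show that, among deformations of irreducible evaluation
modules, only the vector representations of types $A^{(1)}$ and $A^{(2)}$ have
a $W$ invariant under a quantum affine algebra. This accounts for the choice of
algebras in \cite{JMO}.

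\section{Preliminaries}

This section collects the notation for roots, quantized enveloping algebras and
classical limits.

\subsection{Root data}

Let $\h\subset\g$ be a Cartan subalgebra, $\alpha_i$ the simple roots, $h_i$
the simple coroots and $\omega_i$ the fundamental weights, numbered as in
Bourbaki. Fix a nondegenerate invariant form $(\,|\,)$ on $\g$ for which
$(\beta|\beta)$ is a positive rational number for every root $\beta$. Its scale
on each simple factor is arbitrary. We identify $\h$ with $\h^*$ by this form
and put $\beta^\vee=2\beta/(\beta|\beta)$. Let $G$ be the simply connected
group with Lie algebra $\g$, and $T$ the maximal torus with Lie algebra $\h$.

\subsection{Quantized enveloping algebra}

Put $\cO=\CC[[\hbar]]$, $K=\CC((\hbar))$ and $q=e^\hbar$. We work over $K$,
which contains $\CC(q^{1/m})$ for every $m$. The algebra $U_q(\g)$ has the
usual generators $e_i,f_i$ and $t_i^{\pm1}$, where
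$t_i=q^{(\alpha_i|\alpha_i)h_i/2}$, and the coproduct
\begin{equation}\label{cop}
\Delta(e_i)=e_i\ot t_i^{-1}+1\ot e_i,\quad
\Delta(f_i)=f_i\ot1+t_i\ot f_i,\quad \Delta(t_i)=t_i\ot t_i .
\end{equation}
On the generators, $\Delta-\Delta^{\rm op}\equiv\hbar\delta$ modulo $\hbar^2$,
where
\begin{equation}\label{r}
\delta(x)=[r,x\ot1+1\ot x],\qquad
r=\sum_{\beta>0}(e_\beta\ot e_{-\beta}-e_{-\beta}\ot e_\beta)
\end{equation}
and the root vectors satisfy $(e_\beta|e_{-\beta})=1$. The element $r$ solves
the modified classical Yang--Baxter equation: its Schouten square is a nonzero
multiple of the tensor corresponding to the 3-form $(x|[y,z])$ \cite{D1}.

\subsection{Representations and classical limits}

A $\g$-module $E$ of dimension $d$ deforms, uniquely up to isomorphism, to an
action of $e_i,f_i,h_i$ on $V_\cO=E[[\hbar]]$. We put $V=K\ot_\cO V_\cO$. This
correspondence preserves characters and irreducibility. We use it to identify
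the two Grothendieck groups, and write $[M]\le[M']$ when $[M']-[M]$ is the class
of a module.

The \emph{classical limit} of a subspace $M\subset V^{\ot k}$ is the image of
$M_\cO=M\cap V_\cO^{\ot k}$ in $E^{\ot k}$. It has the same dimension as $M$.
Condition (2) means that the classical limit of $W$ is the space $S^2E$ of
symmetric tensors. We call $W$ a \emph{$q$-symmetric square} if it satisfies
(1) and (2), and call it \emph{flat} if it also satisfies (3).

For a $q$-symmetric square $W$ we set
\[
A(W)=T_\cO(V_\cO^*)/(W_\cO^\perp),
\]
where tensors are paired in reverse order. The multiplication of $A(W)$ is
compatible with (\ref{cop}), and $A(W)/\hbar A(W)=S(E^*)$.

\section{$q$-wedge constructions}

Here we reduce flatness to degree three, construct flat squares for the modules
of Table~\ref{tab} and their sums, and state the main theorem.

\subsection{The cubic condition}

We use the following theorem of Drinfeld \cite{D2} (see also
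\cite[Ch.~6]{PP}). If a quadratic $\cO$-algebra is Koszul modulo $\hbar$ and is
$\cO$-free in degrees at most three, then it is $\cO$-free in all degrees. The
next lemma is familiar for the braided square \cite{BZ,CT}.

\begin{lemma}\label{cubic}
Let $W$ be a $q$-symmetric square and $Y=(W\ot V)\cap(V\ot W)$. Then
\begin{equation}\label{defect}
[\La^3E]-[V^3]=[S^3E]-[Y]\ge0 .
\end{equation}
Moreover the following are equivalent: $W$ is flat; $\dim V^3=\binom d3$;
$A(W)$ is $\cO$-free.
\end{lemma}

\begin{proof}
The algebra $T_\cO(V_\cO)/(W_\cO)$ reduces to $\La E$. Dividing by its torsion,
we see that $V^k$ corresponds to a quotient of $\La^kE$. So
$[V^k]\le[\La^kE]$, and (3) is equivalent to $\dim V^k=\binom dk$ for all $k$.
Next, $[Y]-[V^3]=2[W][V]-[V]^3$, and the same formula computes
$[S^3E]-[\La^3E]$. This gives (\ref{defect}).

The space $K\ot A(W)_3$ is dual to $Y$. Hence $A(W)_3$ is free exactly when
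(\ref{defect}) vanishes. Now apply Drinfeld's theorem to the deformations of
the Koszul algebras $\La E$ and $S(E^*)$.
\end{proof}

\subsection{The $q$-wedge relations}

\begin{proposition}\label{irr}
Every module in Table~\ref{tab} has a flat $q$-symmetric square.
\end{proposition}

\begin{proof}
The decomposition $E\ot E=S^2E\oplus\La^2E$ lifts to $V_\cO\ot V_\cO$, so a
$q$-symmetric square exists. By (\ref{defect}) it is flat whenever $S^3E$ and
$\La^3E$ have no common constituent. This covers rows 1--5, which form the list
of \cite{Z}. Indeed, the claim is clear for the vector representations. For the
other modules the constituents, labeled by partitions or by dimensions, are
\[
\begin{array}{c|c|c}
E&S^3E&\La^3E\\ \hline
S^2\CC^n&(6),\,(4,2),\,(2,2,2)&(4,1,1),\,(3,3)\\
\La^2\CC^n&(3,3),\,(2,2,1,1),\,(1^6)&(3,1,1,1),\,(2,2,2)\\
16&672,\,144&560\\
27&3003,\,650,\,1&2925
\end{array}
\]

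For rows 6 and 7 it suffices to find a graded $\cO$-free module algebra $A$
with $A/\hbar A=S(E^*)$. Its quadratic relations then define a $q$-symmetric
square $W$ with $A(W)=A$. For row 6 take the algebra of quantum $m\times n$
matrices \cite{FRT,BZ}.

For row 7 we follow \cite{Do}. The algebra of braided $n\times n$ matrices
\cite{M} is a graded $\cO$-free module algebra deforming
$S(\mathfrak{gl}_n^*)$ with the coadjoint action. Its quantum trace is central
and invariant. It reduces to the ordinary trace, which is not a zero divisor.
The quotient by the quantum trace is therefore $\cO$-free and reduces to
$S(\fsl_n^*)$.
\end{proof}

\begin{proposition}\label{sum}
If $V_1$ and $V_2$ have flat $q$-symmetric squares $W_1$ and $W_2$, then
$V=V_1\oplus V_2$ has one.
\end{proposition}

\begin{proof}
Let $\check R$ be the braiding of $U_q(\g)$-modules. It reduces to the flip, so
\[
W=W_1\oplus W_2\oplus\{v+\check Rv\mid v\in V_2\ot V_1\}
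\]
is a $q$-symmetric square. Form the braided tensor product \cite{M} of the
algebras $\bigoplus V_1^k$ and $\bigoplus V_2^k$, with the commutation rule
$(-1)^{kl}\check R:V_2^k\ot V_1^l\to V_1^l\ot V_2^k$. This is an associative
algebra generated by $V$, in which $W$ vanishes. Hence
$\dim V^k\ge\sum_j\dim V_1^j\dim V_2^{k-j}=\binom dk$.
\end{proof}

Consider the following condition on a weight $\mu$.
\begin{description}
\item[$(*)$] If $\beta_1,\dots,\beta_m$ are mutually orthogonal roots with
$(\mu|\beta_j^\vee)>0$ for all $j$, then $\sum_j(\mu|\beta_j^\vee)\le2$. If
$m=2$, then moreover $\beta_1$ and $\beta_2$ have the same length.
\end{description}

\begin{theorem}\label{main}
Let $\g$ be semisimple and let $E$ be any $\g$-module of finite dimension $d$.
The following are equivalent.
\begin{itemize}
\item[\rm(a)] There is a subspace $W\subset V\ot V$ satisfying {\rm(1)--(3)}.
\item[\rm(b)] There is a subspace $W$ satisfying {\rm(1)}, {\rm(2)} and
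$\dim V^3=\binom d3$.
\item[\rm(c)] Every weight of $E$ satisfies $(*)$.
\item[\rm(d)] Every nontrivial irreducible summand of $E$ is in
Table~\ref{tab}.
\end{itemize}
\end{theorem}

Clearly (a) implies (b). Propositions \ref{irr} and \ref{sum} show that (d)
implies (a), since the trivial module has a flat square. The implications
(b)$\Rightarrow$(c)$\Rightarrow$(d) are proved in Section~\ref{poisson}.

\subsection{Remarks and Examples}

The table is stable under duality. So by Lemma~\ref{cubic}, condition (d) also
characterizes the modules for which $S(E)$ has a graded $\cO$-free deformation
as a module algebra.

The theorem classifies the modules $E$; it does not list all flat $W$ for a
given $E$. The coefficients of $W$ are taken in $K$, and we do not consider
extensions of $K$ ramified at $q=1$.

\medskip
{\it Example 1.} Rows 2 and 3 give the $U_q(\g)$-structure of the modules
obtained in \cite{JMO} from $A^{(2)}_{2n}$ and $A^{(2)}_{2n-1}$. Here $V\ot V$
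is multiplicity free, so $W$ is unique and agrees with the one given there.

\medskip
{\it Example 2.} For $\g=\fsl_2$, a flat $W$ exists if and only if all
irreducible summands of $E$ have dimension at most three.

\medskip
{\it Example 3.} For $\g=G_2,F_4,E_7,E_8$, a flat $W$ exists only if $\g$ acts
trivially. This excludes, for instance, the modules of dimensions $7+1$ and
$26+1$ coming from $D_4^{(3)}$ and $E_6^{(2)}$.

\medskip
{\it Example 4.} For $\g=\so_7$ or $\so_9$, for $\so_n$ with $n\ge11$, and for
$\fsp_{2n}$ with $n\ge3$, a flat $W$ exists only for sums of vector and trivial
representations.

\section{Poisson structures}\label{poisson}

In this section we prove the two remaining implications. A flat square gives a
bracket on $S(E^*)$. The bracket attaches a Lie algebra to each vector of $E$,
and at a suitable vector this Lie algebra forces $(*)$.

\subsection{The invariant bracket}

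We regard $S(E^*)$ as the polynomial functions on $E$. For $\xi\in E$ and
$a\in E^*$ define $u_\xi(a)\in\g$ by
\[
(u_\xi(a)|x)=a(x\xi)\qquad(x\in\g).
\]
By a \emph{quadratic bracket} we mean a skew-symmetric biderivation of $S(E^*)$
with $\{E^*,E^*\}\subset S^2E^*$. Equivalently, it is a homogeneous quadratic
map $f:E\to\La^2E$, with $\{a,b\}(\xi)=f(\xi)(a,b)$. The next lemma is the usual
passage to a quasi-Poisson bracket \cite{DGS,AKM}.

\begin{lemma}\label{bracket}
If {\rm(b)} holds, there is a $G$-invariant quadratic bracket such that
\begin{equation}\label{jac}
\sum_{\rm cyclic}\{\{a_1,a_2\},a_3\}(\xi)
=\bigl(u_\xi(a_1)\,\big|\,[u_\xi(a_2),u_\xi(a_3)]\bigr)
\end{equation}
for all $a_1,a_2,a_3\in E^*$ and $\xi\in E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cubic}, $A(W)$ is $\cO$-free. So $(ab-ba)/\hbar$ modulo $\hbar$
defines a quadratic Poisson bracket $\pi$ on $S(E^*)$. Through the action of
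$\g$, a tensor $s\in\La^2\g$ also defines a quadratic bracket $s_E$.

Apply a generator $x$ to $ab-ba$, using (\ref{cop}). The terms of first order in
$\hbar$ give $x\cdot\pi=\delta(x)_E$. By (\ref{r}) this equals $-x\cdot r_E$.
Thus $f=\pi+r_E$ is invariant.

The Schouten bracket of $f$ with $r_E$ vanishes, because $r_E$ is built from
vector fields preserving $f$. The Jacobi identity for $\pi=f-r_E$ therefore
reads $[f,f]=-[r_E,r_E]$. By the modified Yang--Baxter equation this is
(\ref{jac}) up to a nonzero constant. We remove the constant by multiplying $f$
by a complex number.
\end{proof}

We fix such a bracket from now on.

\subsection{Lagrangian subalgebras}

Give $\g\oplus\g$ the invariant form
$\langle(x,x'),(y,y')\rangle=(x|y)-(x'|y')$. For $\xi\in E$, call
$(x,a)\in\g\times E^*$ a \emph{pair at $\xi$} if
\begin{equation}\label{pair}
\{b,a\}(\xi)=b(x\xi)\qquad\mbox{for all }b\in E^*.
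\end{equation}
Set
\[
\fl_\xi=\{(x+u_\xi(a),\,x-u_\xi(a))\mid (x,a)\mbox{ is a pair at }\xi\}.
\]
This is the construction of Drinfeld \cite{D3}, extended to arbitrary Poisson
actions by Lu \cite{Lu}. We include a proof of the properties that we need.

\begin{lemma}\label{lag}
$\fl_\xi$ is a Lie subalgebra of $\g\oplus\g$, and $\fl_\xi^\perp=\fl_\xi$. It
is stable under the diagonal action of every $g\in G$ with $g\xi\in\CC\xi$.
\end{lemma}

\begin{proof}
Let $(x_i,a_i)$, $i=1,2,3$, be pairs at $\xi$. Put $u_i=u_\xi(a_i)$, and let
$p_i\in\fl_\xi$ be the corresponding elements. By (\ref{pair}),
$(u_1|x_2)=\{a_1,a_2\}(\xi)$. Hence
$\langle p_1,p_2\rangle=2(u_1|x_2)+2(u_2|x_1)=0$.

Let $N\subset E^*$ be the kernel of the skew form $f(\xi)$. The pairs with
$x=0$ contribute a subspace of $\fl_\xi$ isomorphic to $u_\xi(N)$. An element
$x$ occurs in some pair if and only if $N$ annihilates $x\xi$, that is,
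$x\in u_\xi(N)^\perp$. So $\dim\fl_\xi=\dim\g$, and $\fl_\xi^\perp=\fl_\xi$.

By (\ref{pair}), $\{\{a_1,a_2\},a_3\}(\xi)$ is the derivative of $\{a_1,a_2\}$
at $\xi$ in the direction $x_3\xi$. By invariance this equals
\[
\{a_1\circ x_3,a_2\}(\xi)+\{a_1,a_2\circ x_3\}(\xi)
=a_1(x_3x_2\xi)-a_2(x_3x_1\xi).
\]
Summing cyclically and using (\ref{jac}), we obtain
\[
\sum_{\rm cyclic}(u_1|[x_2,x_3])+(u_1|[u_2,u_3])=0 .
\]
The left side is $\frac12\langle p_1,[p_2,p_3]\rangle$. Therefore
$[\fl_\xi,\fl_\xi]\subset\fl_\xi^\perp=\fl_\xi$.

Invariance of the bracket gives $\fl_{g\xi}=g\fl_\xi$. Finally, if $(x,a)$ is a
pair at $\xi$ and $c\ne0$, then $(x,a/c)$ is a pair at $c\xi$, because $f$ is
quadratic. Since $u_{c\xi}(a/c)=u_\xi(a)$, we get $\fl_{c\xi}=\fl_\xi$.
\end{proof}

\subsection{The condition on weights}

The following topological lemma will select the vector $\xi$.

\begin{lemma}\label{hopf}
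Let $M\ne0$ be a finite-dimensional complex vector space and
$b:M\to\La^2M$ a homogeneous quadratic map. Then there are $y\in M$ and
$a\in M^*$ with $a(y)=1$ and $b(y)(\,\cdot\,,a)=0$.
\end{lemma}

\begin{proof}
Choose a Hermitian inner product. For a unit vector $y$, let $a_y$ be the linear
form that equals $1$ on $y$ and vanishes on $y^\perp$. Put
$v(y)=b(y)(\,\cdot\,,a_y)\in M$. Skew-symmetry gives $v(y)\in y^\perp$. For
$|c|=1$ we have $v(cy)=c^2\bar c\,v(y)=c\,v(y)$. Thus $v$ defines a continuous
tangent vector field on the projective space of $M$. This space has Euler
characteristic $\dim M\ne0$, so $v$ has a zero by the Poincar\'e--Hopf theorem.
\end{proof}

\begin{proposition}\label{key}
Let $\mu$ be a weight of $E$, and let $w$ be an involution in the Weyl group
with $\gamma=\mu-w\mu\ne0$. If $\beta$ is a root with $w\beta=-\beta$, then
\[
\kappa=\frac{2(\beta|\gamma)}{(\gamma|\gamma)}\in\Z .
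\]
\end{proposition}

\begin{proof}
Suppose that $\kappa\notin\Z$. Let $j\ge0$ be maximal such that $\mu+j\gamma$ is
a weight. Replacing $\mu$ by $\mu+j\gamma$ replaces $\gamma$ by $(2j+1)\gamma$
and $\kappa$ by $\kappa/(2j+1)\notin\Z$. Since the set of weights is
$w$-stable, we may thus assume that $\mu$ and $w\mu$ are the only weights of
$E$ in $\mu+\Z\gamma$. No root lies in $\Z\gamma$, for if $j\gamma$ were a root,
then $\kappa=j(\beta|(j\gamma)^\vee)$ would be an integer.

\smallskip
{\it Step 1: a decomposition of $E$.}
Let $H\subset T$ be the kernel of the character $\gamma$. Two weights agree on
$H$ if and only if their difference lies in $\Z\gamma$. Hence
$P=E_\mu\oplus E_{w\mu}$ is a full isotypic component of $E$ for $H$. Let $E'$
be the sum of the other weight spaces.

Choose a representative $n\in G$ of $w$. The element $n^2\in T$ acts on $E_\mu$
by a scalar $s^2$, and on $E_{w\mu}=nE_\mu$ by the same scalar. So
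$P=P_+\oplus P_-$, where
\[
P_\pm=\{v\pm s^{-1}nv\mid v\in E_\mu\}
\]
is the eigenspace of $n$ in $P$ with eigenvalue $\pm s$. Let $\sigma$ be the
operator on $P$ equal to $1$ on $E_\mu$ and to $-1$ on $E_{w\mu}$. It
interchanges $P_+$ and $P_-$.

Let $\xi\in P_+$. Since $f$ is equivariant and quadratic, $H$ acts on $f(\xi)$
by the character $2\mu$, and $n$ acts on it by $s^2$. The first fact excludes
components in $P\wedge E'$. The second excludes components in $P_+\wedge P_-$.
Thus
\begin{equation}\label{split}
f(\xi)\in\La^2P_+\oplus\La^2P_-\oplus\La^2E'.
\end{equation}

{\it Step 2: the choice of $\xi$.}
Apply Lemma~\ref{hopf} to $M=P_-$, taking for $b(y)$ the component of
$f(\sigma y)$ in $\La^2P_-$. With the resulting $y$ and $a$, put
$\xi=\sigma y\in P_+$, and extend $a$ by zero on $P_+\oplus E'$. By
(\ref{split}), $a$ lies in the kernel of $f(\xi)$. So $(0,a)$ is a pair at
$\xi$.

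An element $h\in\h$ acts on $P$ as
$\frac12(\mu+w\mu)(h)+\frac12\gamma(h)\sigma$. Hence
$a(h\xi)=\frac12\gamma(h)$. Every root vector maps $P$ into $E'$, because no
root lies in $\Z\gamma$. It follows that $u_\xi(a)=\gamma/2\in\h$, and therefore
\[
(\gamma,-\gamma)\in\fl_\xi .
\]

{\it Step 3: the contradiction.}
By Lemma~\ref{lag}, $\fl_\xi$ is stable under $H$, under $n$ and under
${\rm ad}(\gamma,-\gamma)$. Decompose $\g\oplus\g$ into joint eigenspaces of $H$
and ${\rm ad}(\gamma,-\gamma)$. Then $\fl_\xi$ is the sum of its intersections
with these spaces.

Consider the eigenspace containing the line $L_+=\CC(e_\beta,0)$. Its eigenvalue
$(\beta|\gamma)$ is nonzero, so it is spanned by root vectors of $\g\oplus\g$.
Their roots lie in $\beta+\Z\gamma$. The vector $(e_{\beta-j\gamma},0)$ has the
required eigenvalue only if $j=0$. The vector $(0,e_{\beta-j\gamma})$ has it only
if $-(\beta-j\gamma|\gamma)=(\beta|\gamma)$, that is, $j=\kappa$. This is
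impossible. Hence $L_+$ is a whole eigenspace, and likewise so is
$L_-=\CC(e_{-\beta},0)$.

The line $L_-$ is orthogonal to every eigenspace other than $L_+$. So either
$L_+\subset\fl_\xi$, or $L_-\subset\fl_\xi^\perp=\fl_\xi$. Since $n$
interchanges the two lines, $\fl_\xi$ contains both. But
$\langle L_+,L_-\rangle\ne0$, while $\fl_\xi$ is isotropic.
\end{proof}

\noindent{\it Proof of {\rm(b)}$\Rightarrow${\rm(c)}.}
Let $\beta_1,\dots,\beta_m$ be mutually orthogonal roots with
$n_j=(\mu|\beta_j^\vee)>0$. Let $w$ be the product of the reflections in these
roots. Then $w\beta_j=-\beta_j$ and $\gamma=\sum_jn_j\beta_j$. By
Proposition~\ref{key}, the numbers
\[
\kappa_j=\frac{2(\beta_j|\gamma)}{(\gamma|\gamma)}
=\frac{2n_j(\beta_j|\beta_j)}{(\gamma|\gamma)}
\]
are positive integers. They satisfy $\sum_jn_j\kappa_j=2$, so $\sum_jn_j\le2$.
If $m=2$, all $n_j$ and $\kappa_j$ equal $1$, and hence
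$(\beta_1|\beta_1)=(\beta_2|\beta_2)$.\hfill$\Box$

\subsection{The highest weights}

{\it Proof of {\rm(c)}$\Rightarrow${\rm(d)}.}
We may assume that $E$ is irreducible, with highest weight $\lambda\ne0$.
Suppose first that only one simple factor acts nontrivially. In the classical
types write $\lambda=\sum\lambda_j\epsilon_j$ in the standard coordinates.

\smallskip
{\it Type $A_{n-1}$.} The roots $\epsilon_j-\epsilon_{n+1-j}$ give
$\sum_{j\le n/2}(\lambda_j-\lambda_{n+1-j})\le2$. If $\lambda_1-\lambda_n=2$,
then $\lambda_2=\dots=\lambda_{n-1}$, so $\lambda$ is $2\omega_1$,
$\omega_1+\omega_{n-1}$ or $2\omega_{n-1}$. If $\lambda_1-\lambda_n=1$, then
$\lambda=\omega_i$ with $\min(i,n-i)\le2$.

\smallskip
{\it Type $B_n$, $n\ge2$.} The short roots $\epsilon_j$ give
$2\sum\lambda_j\le2$. So either $\lambda=\epsilon_1$, or $n=2$ and $E$ is the
spin module. The latter is the vector representation of $\fsp_4$.

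\smallskip
{\it Type $C_n$, $n\ge3$.} The roots $\epsilon_1\pm\epsilon_2$ give
$\lambda_1\le1$, and the long roots give $\sum\lambda_j\le2$. The weight
$\epsilon_1+\epsilon_2$ violates $(*)$ for the roots $2\epsilon_1$ and
$\epsilon_2+\epsilon_3$, which have different lengths. So $\lambda=\epsilon_1$.

\smallskip
{\it Type $D_n$, $n\ge4$.} The roots $\epsilon_1\pm\epsilon_3$ and
$\epsilon_2\pm\epsilon_4$ give $\lambda_1+\lambda_2\le1$. So $E$ is the vector
representation or a half-spin module. For $n\ge6$ the latter is excluded by
$\epsilon_1+\epsilon_2$, $\epsilon_3+\epsilon_4$ and one of
$\epsilon_5\pm\epsilon_6$. For $n=4$ it is the vector representation up to
triality.

\smallskip
{\it Types $E_6,E_7,E_8$.} The highest root $\theta$ is a fundamental weight, so
the roots orthogonal to $\theta$ span $\theta^\perp$. If
$(\lambda|\theta^\vee)=2$, then $(*)$ makes $\lambda$ orthogonal to all of them,
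and $\lambda=\theta$. But every root lies in a subsystem of type $D_4$, where it
violates $(*)$ by the previous case. Hence $(\lambda|\theta^\vee)=1$. This
leaves the two 27-dimensional modules of $E_6$ and the weight $\omega_7$ of
$E_7$. In $E_7$ the roots orthogonal to $\theta$ form a system $D_6$, on which
$\omega_7$ restricts to $\epsilon_1$. The three roots $\theta$ and
$\epsilon_1\pm\epsilon_2$ exclude $\omega_7$.

\smallskip
{\it Types $F_4,G_2$.} The short roots are weights of every nontrivial module. In
$F_4$ the short root $\epsilon_1+\epsilon_2$ of a subsystem $C_3$ violates
$(*)$, as we saw above. In $G_2$, with $\alpha_1$ short, the short root
$2\alpha_1+\alpha_2$ pairs to $1$ with the coroots of $\alpha_1+\alpha_2$ and
$3\alpha_1+\alpha_2$. These two roots are orthogonal and have different lengths.

\smallskip
Now suppose that several simple factors act nontrivially. Roots of different
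factors are orthogonal, so there are exactly two such factors. On each of them
$\lambda$ is one of the weights just found. Moreover, within each factor no
coroot pairs with $\lambda$ to $2$, and no two orthogonal coroots both pair with
it to $1$. Among the weights found, only those of $\CC^n$ and its dual for
$\fsl_n$ have these properties. The last clause of $(*)$ makes the root lengths
of the two factors equal. This is row 6, and Theorem~\ref{main} is
proved.\hfill$\Box$

\section{Affine structures}

We finally ask when a $q$-symmetric square can be obtained by fusion, as in
\cite{JMO}. The argument is a first-order form of the tensor product graph
method \cite{ZGB}, and it does not need flatness.

Let $\hat\g$ be an affine Lie algebra of type $X_N^{(p)}$ with a chosen vertex
$0$, and let $\fa$ be the simple Lie algebra of type $X_N$. Modulo its center,
the derived algebra of $\hat\g$ is a loop algebra
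$\mathcal L\subset\fa[t,t^{-1}]$, possibly twisted. Here $e_0$ and $f_0$ have
degrees $1$ and $-1$, and the other generators have degree $0$
\cite[Ch.~8]{Kac}. The cobracket obtained from (\ref{cop}) is
\begin{equation}\label{trig}
\delta(y)(t_1,t_2)=[\,y(t_1)\ot1+1\ot y(t_2),\ \rho(t_1/t_2)\,].
\end{equation}
The trigonometric $r$-matrix $\rho$ has a simple pole at $1$, whose residue is a
nonzero multiple of the Casimir tensor $\Omega\in\fa\ot\fa$ \cite{D1}.

Let $E$ be a nontrivial irreducible $\fa$-module, on which $\mathcal L$ acts by
evaluation at $t=1$. Suppose that this action deforms to an action of the
generators of $U'_q(\hat\g)$ on $V_\cO=E[[\hbar]]$. For $z\in1+\hbar\cO$, let
$V_z$ be obtained from $V$ by multiplying $e_0$ by $z$ and $f_0$ by $z^{-1}$.

\begin{proposition}
If $V_z\ot V$ has a $U'_q(\hat\g)$-submodule $W$ with classical limit $S^2E$,
then $\fa=\fsl(E)$. Thus $\hat\g$ is of type $A^{(1)}_N$ or $A^{(2)}_N$, and $E$
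is the vector representation or its dual.
\end{proposition}

\begin{proof}
Write $z\equiv1+c\hbar$ modulo $\hbar^2$, and put $x^-=x\ot1-1\ot x$ for
$x\in\fa$. Modulo $\hbar^2$, $W_\cO$ is the graph of $\hbar B$ for some
$B:S^2E\to\La^2E$. Its invariance under a generator $y$ gives
\[
By-yB=\tfrac12\,\delta(y)(1,1)+\tfrac c2\,y'(1)^-\qquad\mbox{on }S^2E .
\]
Both sides are 1-cocycles of $\mathcal L$ with values in
${\rm Hom}(S^2E,\La^2E)$. So the equality holds for all $y\in\mathcal L$.

Given $x\in\fa$, choose $y$ with $y(1)=0$ and $y'(1)=x$. The left side vanishes.
By (\ref{trig}) we obtain $[\Omega,x^-]=c'x^-$ on $S^2E$, with $c'$ independent
of $x$.

Let $S_a\subset S^2E$ and $\Lambda_a\subset\La^2E$ be the eigenspaces of
$\Omega$ with eigenvalue $a$. Then $x^-S_a\subset\Lambda_{a+c'}$ for all $x$ and
$a$. Taking adjoints for a Hermitian form invariant under a compact form of
$\fa$, we also get $x^-\Lambda_{a+c'}\subset S_a$. So $S_a\oplus\Lambda_{a+c'}$
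is a submodule of the irreducible $\fa\oplus\fa$-module $E\ot E$. Hence $\Omega$
is scalar on each of $S^2E$ and $\La^2E$.

It follows that $\Omega$ is a linear combination of the identity and the flip.
Contracting one factor of $\Omega$ with linear forms on ${\rm End}\,E$ gives
exactly $\fa$. So the coefficient of the flip is nonzero, and
$\fa\supset\fsl(E)$.
\end{proof}

\end{document}
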